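# Matching Conditions and the Endpoint of Collapse in Two-Dimensional Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

The matching problem of the two-dimensional "R=T" theory is solved for a bounded distribution of matter with arbitrary density and velocity. The solution is used to follow collisionless collapse for all time, with any cosmological constant. The spacetime is causally geodesically complete and contains no black hole. The homogeneous dust previously thought to form one passes through a focus and re-expands. For $\Lambda\le0$ the exterior mass is at least the rest mass, and the metric stays within an explicit factor of that of a point mass with no black hole horizon.

## 1 Introduction

Much of our exact knowledge of gravitational collapse comes from joining a simple interior to a vacuum exterior. The prototype is the dust ball of Oppenheimer and Snyder [1], and the conditions at the junction were put in general form by Israel [2]. Such a model leaves two questions open: whether its outcome survives when the matter is inhomogeneous, and what happens after the interior coordinates break down.

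In two dimensions one may hope to answer both. The R=T theory has static solutions with horizons [3,4], and Sikkema and Mann [5] matched homogeneous dust to them for $\Lambda=0$. Kriele objected that the exterior is then flat (see the discussion in [6]). Mann and Ross [6] developed the matching conditions, extended the model to $\Lambda\ne0$, and concluded that a black hole forms above a threshold density. Christensen and Mann [7] observed that such horizons have no local distinguishing feature, and asked whether a singularity theorem holds in two dimensions. Vendrell [8] obtained a black hole from a singular shell of radiation. Later work has concentrated on point particles, for which the two-body problem is exactly solvable [9,10].

For continuous matter the strongest general result we know is due to Calogero and Rein [11]. They proved that the one-dimensional Nordström–Vlasov system, which is the R=T theory with collisionless matter and $\Lambda=0$, has classical solutions for all conformal time. This does not decide the endpoint, since the dust of [5,6] also lasts for infinite conformal time, yet reaches infinite density in finite proper time.

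Here we determine the endpoint for matter that initially occupies a bounded interval. We allow every $\Lambda$ and assume no homogeneity, symmetry or smallness. For smooth collisionless matter we prove that the solution is global, that all timelike and null geodesics are future complete, and that every event can send light to infinity. The bounds on the metric behind this result need only the dominant energy condition. Dust with arbitrary bounded density and rapidity profiles has a weak solution with the same properties. The conclusion of [5,6] for this theory is therefore reversed, and we identify the step responsible. For $\Lambda\le0$ we also prove a positive mass inequality and a two-sided estimate of the metric that is uniform in time.

## 2 Two-Dimensional Gravity

The field equations are
$$R-\Lambda=8\pi GT,\qquad \nabla_\nu T^{\mu\nu}=0. \tag{1}$$
We use null coordinates,
$$ds^2=-e^{2\sigma}du\,dv=-\frac{du\,dv}{w^2}, \tag{2}$$
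and write $\lambda=\Lambda/8$, $A=4\pi GT_{uv}$, $B_-=4\pi GT_{uu}$ and $B_+=4\pi GT_{vv}$. The dominant energy condition, assumed throughout, says that $A,B_\pm\ge0$. Since $R=8e^{-2\sigma}\sigma_{uv}$ and $T=-4e^{-2\sigma}T_{uv}$, the first of (1) becomes
$$\sigma_{uv}=\lambda e^{2\sigma}-A. \tag{3}$$
The conservation law reads $\partial_vB_-+\partial_uA=2\sigma_uA$, together with its mirror image. Combining it with (3) gives $\partial_v(\sigma_u^2-\sigma_{uu}+B_-)=0$, and hence
$$w_{uu}=\big(Q_-(u)-B_-\big)w,\qquad w_{vv}=\big(Q_+(v)-B_+\big)w, \tag{4}$$
where each of $Q_\pm$ depends on one variable only.

In vacuum this is the classical linearization of Liouville's equation [12]. A related substitution linearizes the Hamiltonian constraint of the $N$-body problem [9,10]. What we shall exploit is the sign of the matter term. Equations (3) and (4) together imply the conservation law. They also make sense when $w$ is Lipschitz and the stress-energy is a measure, and in that case we take them as the definition of a weak solution.

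A freely falling particle of rapidity $\theta$ obeys
$$\dot u=we^{-\theta},\qquad \dot v=we^{\theta},\qquad \dot\theta=w_ve^{\theta}-w_ue^{-\theta}, \tag{5}$$
where the dot is $d/d\tau$. Collisionless matter is described by a distribution of rest mass $N(u,v,\theta)\ge0$ that is constant along (5), with
$$A=\pi Ge^{2\sigma}\!\int N\,d\theta,\qquad B_\pm=\pi Ge^{2\sigma}\!\int Ne^{\mp2\theta}d\theta. \tag{6}$$

We put $u=\eta-y$, $v=\eta+y$ and give data on the line $\Sigma$ at $\eta=0$. Taking $y$ to be proper distance makes $w=1$ there. The extrinsic curvature $K(y)=\sigma_\eta$ is any $C^1$ function, and $K$ and the matter vanish for $|y|\ge r$. If $\rho$ and $j$ are the energy and momentum densities, set $n_\pm=A+B_\pm=2\pi G(\rho\mp j)$. We assume that neither $n_+$ nor $n_-$ vanishes identically, as is automatic for massive particles. Evaluating (3) and (4) on $\Sigma$ gives
$$Q_\pm=\tfrac14K^2\mp\tfrac12K'-\lambda+n_\pm. \tag{7}$$

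By smooth collisionless matter we mean that $N$ is $C^1$ and initially has compact support. The local Cauchy problem is then solved by the usual iteration (compare [11]). A given $\sigma\in C^2$ determines $N\in C^1$ through (5), and d'Alembert's formula for (3) returns a new $\sigma\in C^2$. For a time depending only on these norms and on the range of $\theta$, this map preserves a ball of $C^2$ and contracts in the $C^1$ norm. The limit is $C^2$ by (3) and (4), and is unique in each domain of dependence.

*The solution can be continued for as long as $\sigma$ and its first derivatives stay bounded.* Indeed, $d\theta/d\eta=-(\sigma_y+\sigma_\eta\tanh\theta)$ then keeps the rapidities bounded. Since $N$ never exceeds its initial maximum, $A$ and $B_\pm$ are bounded. Equations (3) and (4) now bound all second derivatives of $\sigma$, and Gronwall's inequality bounds the derivatives of $N$.

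## 3 Matching: The Static Exterior

Call $F(u,v)$ a vacuum function if $F_{uu}=Q_-F$ and $F_{vv}=Q_+F$. These functions form a four-dimensional vector space, on which
$$\mathcal D[F]=FF_{uv}-F_uF_v \tag{8}$$
is independent of position. Under a change of null coordinates they transform like $w$, acquiring a factor $(\bar u'\bar v')^{1/2}$, and $\mathcal D$ is unchanged.

In a connected empty region $w$ is a vacuum function, with $\mathcal D[w]=-\lambda$ by (3). Let $w_L$ and $w_R$ be the vacuum functions that agree with $w$ to the left and to the right of the matter. Both extend through the matter, so they can be compared. We define the exterior mass $M$ by
$$\mu^2=\mathcal D[w_L-w_R],\qquad \mu=2\pi GM\ge0, \tag{9}$$
whenever the right side of the first equation is non-negative. It is conserved by construction.

For a thin shell of rest mass $m$, continuity of the metric places the shell on the curve $w_L=w_R$. Choose $u=v=\tau$ along it and put $x=(v-u)/2$. Then $w=1$ on the shell and $A=\pi Gm\,\delta(x)$, so $w_x$ jumps by $-4\pi Gm$ and (9) gives $M=m$. The algebraic equation $w_L=w_R$ is thus the integrated form of the jump condition of [6].

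For a thick distribution, $M$ can be found from the data. Given a vacuum function $F$, define on $\Sigma$
$$\begin{gathered}P_+=F_v+\tfrac12KF,\qquad P_-=-F_u-\tfrac12KF,\\ Y=-F_{uv}-\tfrac12K(F_u+F_v)-\big(\tfrac14K^2+\lambda\big)F.\end{gathered} \tag{10}$$
Then $\mathcal D[F]=P_+P_--F(Y+\lambda F)$. Applying $d/dy=\partial_v-\partial_u$ and using (7), we find
$$\begin{gathered}F'=P_++P_-,\qquad P_\pm'=Y+n_\pm F\pm KP_\pm,\\ Y'=(n_--2\lambda)P_++(n_+-2\lambda)P_-.\end{gathered} \tag{11}$$
The function $w_L$ has $(F,P_+,P_-,Y)=(1,0,0,0)$ at $y=-r$, and $w_R$ has the same values at $y=r$.

Take $F=w_L$ and evaluate (9) at $y=r$. Using $\mathcal D[w_L]=-\lambda$, we obtain $\mu^2=Y+2\lambda(F-1)$. This expression vanishes at $y=-r$, and its derivative follows from (11), so
$$(2\pi GM)^2=\int_{-r}^{r}\big(n_-P_++n_+P_-\big)\,dy. \tag{12}$$

For the rest of this section let $\Lambda\le0$. All off-diagonal coefficients in (11) are then non-negative. Hence $w_L\ge1$ and $P_\pm^L,Y^L\ge0$ along $\Sigma$. By reflection, $w_R\ge1$ and $P^R_\pm\le0$. With $\zeta'=K$, the middle equations of (11) give
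$$P^L_\pm\ge e^{\pm\zeta}\int_{-r}^ye^{\mp\zeta}n_\pm\,dy.$$
Substituting in (12) shows that $\mu^2\ge\int e^{-\zeta}n_+dy\int e^{\zeta}n_-dy>0$. The Cauchy–Schwarz inequality then yields
$$M\ge\int\sqrt{\rho^2-j^2}\;dy. \tag{13}$$
For collisionless matter $\rho\mp j=\int Ne^{\mp\theta}\cosh\theta\,d\theta$, so the integrand is at least $\int N\cosh\theta\,d\theta$. *The exterior mass is therefore at least the total rest mass $m$.*

The pair $w_L,w_R$ also singles out a static frame. Consider the Wronskians
$$\xi_-(u)=w_R\partial_vw_L-w_L\partial_vw_R,\qquad \xi_+(v)=w_L\partial_uw_R-w_R\partial_uw_L. \tag{14}$$
On $\Sigma$ we have $\xi_\mp=w_RP^L_\pm-w_LP^R_\pm$. This is strictly positive, because $P_\pm^L>0$ if some of $n_\pm$ lies to the left of the point, and $P^R_\pm<0$ if some lies to the right. We may therefore introduce null coordinates with $d\bar u=\mu\,du/\xi_-$ and $d\bar v=\mu\,dv/\xi_+$. We drop the bars and write $u=t-x$, $v=t+x$.

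Both Wronskians now equal $\mu$, so
$$\partial_t(w_L/w_R)=0,\qquad \partial_x(w_L/w_R)=2\mu/w_R^2.$$
Thus $w_L$ and $w_R$ depend only on $x$. It follows that $Q_-(u)=Q_+(v)$ is a constant, which we call $\kappa^2/4$.

On $\Sigma$, the difference $w_L-w_R$ is non-positive at $y=-r$ and non-negative at $y=r$. Place $x=0$ at its zero. There $\mathcal D[w_L]=\mathcal D[w_R]$ and the positivity of the Wronskian give $w_L'=-w_R'>0$. Equation (9) makes this slope $\mu$, and (14) then gives $w_L=w_R=1$. Consequently
$$w_{L,R}=\cosh\kappa x\pm\frac{\mu}{\kappa}\sinh\kappa x,\qquad \kappa^2=\mu^2+\frac\Lambda2, \tag{15}$$
where $\kappa$ may be zero or imaginary.

Let $L$ be the first positive zero of $w_R$, with $L=\infty$ when $\Lambda=0$. On the strip $|x|<L$ both functions are positive. We put
$$w_*=\min(w_L,w_R)\le1,\qquad w^*=\max(w_L,w_R).$$
In terms of $dX=dx/w_*^2$, the metric belonging to $w_*$ is
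$$ds^2=-f\,dt^2+\frac{dX^2}{f},\qquad f=1+2\mu|X|-\frac\Lambda2X^2. \tag{16}$$
This is a point mass $M$ with no black hole horizon.

The line $\Sigma$ is spacelike and has infinite length at each end, so it crosses the whole strip. The coordinate $t$ is bounded on it: for $\Lambda<0$ the strip has finite width, and for $\Lambda=0$ the ends of $\Sigma$ are straight spacelike rays in Rindler wedges. With $\sigma_{L,R}=-\ln w_{L,R}$, the signs found above say that on $\Sigma$
$$w\le w_*,\qquad \partial_u\sigma_R\le\sigma_u\le\partial_u\sigma_L,\qquad \partial_v\sigma_L\le\sigma_v\le\partial_v\sigma_R. \tag{17}$$
These inequalities do not depend on the choice of null coordinates. We shall see in Section 5 that they persist for all time.

## 4 Matching: Homogeneous Dust

We first revisit the model of [6], now with any $\Lambda$. Dust of density $\rho_0$ starts from rest in $|y|\le r$. Its metric is $ds^2=-d\tau^2+a^2dy^2$, where $\ddot a=\frac12\Lambda a-4\pi G\rho_0$, $a(0)=1$ and $\dot a(0)=0$. It collapses when $\Lambda<8\pi G\rho_0$, which we assume.

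Use the comoving conformal time $d\eta=d\tau/a$ throughout the dust. Then $w=1/a$ and $B_\pm=\pi G\rho_0/w$, while $Q_\pm=q^2\equiv2\pi G\rho_0-\Lambda/8$. Equation (4) gives
$$w=\beta+(1-\beta)\cosh2q\eta,\qquad \beta=\pi G\rho_0/q^2, \tag{18}$$
and the collapse condition makes $0<\beta<1$.

Now put $U=-e^{-2qu}$ and $V=-e^{-2qv}$. The metric becomes $-dU\,dV/W^2$, with
$$W=\alpha(1+UV)+2\gamma\sqrt{UV},\qquad \alpha=q(1-\beta),\quad \gamma=q\beta. \tag{19}$$
The particles move on the lines $V/U=e^{-4qy}$. The whole singular surface $a=0$ is the single point $U=V=0$, where $W=\alpha>0$. It is a focus, at which the particles meet with finite relative velocities.

In these coordinates $Q_\pm=0$, so the vacuum functions are the combinations of $1,U,V,UV$. Matching $W$ and its first derivatives at $y=\pm r$ gives
$$W_{R,L}=\alpha(1+UV)-\gamma\big(e^{\mp2qr}U+e^{\pm2qr}V\big). \tag{20}$$
Hence $W_L-W_R=2\gamma\sinh(2qr)(V-U)$, and
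$$M=\frac{\rho_0}{q}\sinh2qr. \tag{21}$$
This exceeds the value $2\rho_0r$ assigned in [6], and reduces to it when $qr\ll1$.

To continue beyond the focus, set $s=2\gamma\cosh(2qr)/\alpha$ and
$$\tilde U=\frac{U}{1-sU},\qquad \tilde V=\frac{V}{1-sV},\qquad \tilde W=\frac{W}{(1-sU)(1-sV)}.$$
Direct substitution turns (20) into
$$\tilde W_{R,L}=\alpha(1+\tilde U\tilde V)+\gamma\big(e^{\pm2qr}\tilde U+e^{\mp2qr}\tilde V\big). \tag{22}$$
These functions match, with their first derivatives, to $\tilde W=\alpha(1+\tilde U\tilde V)+2\gamma(\tilde U\tilde V)^{1/2}$ along the lines $\tilde V/\tilde U=e^{\pm4qr}$ in the quadrant $\tilde U,\tilde V>0$. With $\tilde U=e^{2q\tilde u}$ and $\tilde V=e^{2q\tilde v}$, this interior is again (18), now expanding from $\tilde\eta=-\infty$. Each particle leaves the focus with the velocity it had on arrival, and with $\tilde y=-y$.

The assembled metric is Lipschitz, and is $C^1$ except at the focus. A bounded gradient has vanishing flux through a shrinking loop, so no point source arises there in (3) or (4). We therefore have an exact weak solution. The dust re-expands to $a=1$, and the motion repeats.

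If instead the particles stick together, the continuation is $W=\min(W_L,W_R)$. By the thin-shell calculation of Section 3, this is a point mass (21) on the timelike line $U=V$. In both continuations, light emitted inside the dust reaches its edge within $\Delta\eta\le2r$, before the focus. It then remains in vacuum and escapes to infinity.

We can now locate the difference from [6]. There the edge is placed at $X=ra(\tau)$ in a static exterior chart. One may equally well put it at $X=cra(\tau)$ for any $c>0$, with
$$f=1-c^2r^2\Big(8\pi G\rho_0-\frac\Lambda2\Big)+8\pi G\rho_0cr\,X-\frac\Lambda2X^2. \tag{23}$$
Since $\dot a^2=8\pi G\rho_0(1-a)-\frac12\Lambda(1-a^2)$, we have $\dot X^2+f=1$. The edge is then a geodesic, and the matching conditions hold for every $c$.

These charts describe the same exterior of constant curvature using different Killing vectors. The edge crosses a zero of $f$ when $c^2r^2(8\pi G\rho_0-\Lambda/2)>1$. For $c=1$ this is the threshold of [6], but it can be met or avoided at any collapsing density by changing $c$. When it is met, the line $X=0$ on which the spacetime is cut off is spacelike. It runs sideways from the focus, through points where the evolution of the initial data is smooth vacuum. The black hole is produced by that cut.

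## 5 Matching: The General Collapse

We return to the general data of Section 2 and treat the two signs of $\Lambda$ in turn. The bounds on $w$ in (24)–(28) hold for any classical solution satisfying the dominant energy condition. Collisionless matter enters when we continue the solution.

Suppose first that $\Lambda>0$, and let $D$ be the maximal development of the data in $\eta\ge0$. For $|y|\ge r+\eta$ the solution is $w=\cos(\sqrt{\Lambda/2}\,\eta)$, which ends at a finite value of $\eta$. Since $D$ contains the past of each of its points, $\eta$ is bounded on $D$. Any given causal curve therefore lies in a compact causal triangle based on $\Sigma$, and we work in such a triangle.

Choose $k>0$ with $k^2\ge Q_\pm$ there, and take $e^{2ku}$ and $e^{2kv}$ as new null coordinates. The new potentials are positive multiples of $Q_\pm-k^2$. Keeping the same letters, we conclude from (4) that $w$ is concave along every null ray.

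Let $\ell$ bound the range of the coordinates, and let $w\ge2\epsilon$ and $|w_u|,|w_v|\le C$ on the base. Concavity bounds $w$ above and gives
$$w_v\le C\ \text{ everywhere},\qquad w_v\le-\epsilon/\ell\ \text{ where }w<\epsilon. \tag{24}$$
On the ray $u=\text{const}$ from the base to a point $p$, the part with $w<\epsilon$ is a final segment. Hence
$$\int\frac{dv}{w^2}\le\frac{\ell}{\epsilon^2}+\frac{\ell}{\epsilon\,w(p)}.$$
Integrating $\sigma_{uv}\le\lambda/w^2$ along this ray bounds $-w_u=w\sigma_u$ from above. Together with the mirror argument, this gives constants such that
$$-C_1\le w_u,\,w_v\le\min(C_1,\,C_2w). \tag{25}$$

Next we identify the future boundary of $D$, by considering first singular points as in [13]. Let $p$ be a boundary point whose causal past, apart from $p$, lies in $D$. By (25), $w$ has a limit at $p$. If the limit were positive, $\sigma$ and its first derivatives would be bounded and the solution would extend past $p$. So $w\to0$ at $p$.

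The boundary is achronal, so any other boundary point $p'$ would lie on a null ray from such a point $p$, say with $u(p')=u(p)$ and $v(p')>v(p)$. The ray $u=u(p)-\delta$ then lies in $D$ for $v(p)\le v<v(p')$. It starts with $w\le C_1\delta$, so by (24) it reaches $w=0$ within a coordinate distance $C_1\ell\delta/\epsilon$. For small $\delta$ this is a contradiction. Hence $w$ vanishes on the whole future boundary.

Since $w$ is Lipschitz, the affine length $\int dv/w^2$ of a null ray diverges at this boundary. For a timelike geodesic, (5) and (25) give $\dot\theta\le C_2\dot v+C_1$ whenever $\theta\ge0$, with a mirror inequality for $\theta\le0$. Thus
$$|\theta|\le|\theta(0)|+C_2\ell+C_1\tau,\qquad |\dot w|/w\le2C_1\cosh\theta,$$
and $w$ cannot vanish at finite proper time. *For $\Lambda>0$, every future-directed causal geodesic is complete and ends at infinity.*

Now let $\Lambda\le0$, and use the static coordinates of Section 3. For $\Lambda<0$ the line $\Sigma$ is not a Cauchy surface. We continue the evolution by requiring that no matter enter from infinity and that each vacuum region extend to its conformal boundary. Labelling new null rays so that $Q_\pm=\kappa^2/4$, this means that $w=w_L$ and $w=w_R$ on the two sides of the matter. Consider a solution between $\Sigma$ and a time translate of $\Sigma$, with the matter confined to a compact range of $x$.

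Followed into the past, each ray $u=\text{const}$ reaches either $\Sigma$ or the left vacuum. Along it, (4) gives
$$\partial_v\big(w\,\partial_vw_L-w_Lw_v\big)=B_+ww_L\ge0. \tag{26}$$
The bracket equals $ww_L\,\partial_v(\sigma-\sigma_L)$. It is initially non-negative, so $\sigma_v\ge\partial_v\sigma_L$, and hence $w\le w_L$. The mirror argument gives $\sigma_u\ge\partial_u\sigma_R$ and $w\le w_R$.

Since $\lambda\le0$, it now follows from (3) that
$$\partial_u\partial_v(\sigma-\sigma_{L,R})=\lambda\big(e^{2\sigma}-e^{2\sigma_{L,R}}\big)-A\le-A\le0. \tag{27}$$
Integrating along the same rays gives $\sigma_u\le\partial_u\sigma_L$ and $\sigma_v\le\partial_v\sigma_R$. Thus (17) holds throughout the solution.

We also need a bound on $\sigma_t$. For $x\ge0$, (17) gives $\sigma_t\le\partial_u(\sigma-\sigma_R)$, and by (27) the right side does not increase with $v$. Follow the ray $u=\text{const}$ back until it meets $x=0$ or $\Sigma$. There the right side is at most $\partial_u(\sigma_L-\sigma_R)=\mu/(w_Lw_R)$, and it is zero if the point lies in the right vacuum. The case $x\le0$ is symmetric. Therefore
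$$\sigma_t\le C_0\equiv\max_{\Sigma,\ |y|\le r}\frac{\mu}{w_Lw_R}. \tag{28}$$
By (17) and (28), $\sigma$ and its first derivatives are bounded on compact parts of the strip.

The energy $E=\dot t/w^2$ of a freely falling particle satisfies $\dot E=\sigma_t$ and $E\ge1/w\ge1/w_*\ge1$. It follows that
$$E\le E(0)+C_0\tau,\qquad \dot t\le E,\qquad \frac{dE}{dt}=\frac{\sigma_t}{Ew^2}\le C_0E. \tag{29}$$
The last inequality bounds $1/w_*$ on the matter for bounded $t$, so the matter stays in a compact range of $x$. The criterion of Section 2 then continues the solution near the matter. By uniqueness the continuation joins onto $w_L$ and $w_R$. The solution therefore fills the strip to the future of $\Sigma$.

The first two inequalities in (29) keep a timelike geodesic in a compact set, with bounded velocity, for any finite proper time. A null ray has affine length at least $\int dv/w_*^2=\infty$. Finally, $\dot u\ge1/(2E)$, so $u\to\infty$ along each particle. All the particles thus cross any given ray $u=\text{const}$ ahead of them within a bounded time, after which the ray is in the right vacuum. The same holds in the other direction. *For $\Lambda\le0$, every future-directed causal geodesic is complete, and every event can send light to both infinities.*

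We can say more about the late-time geometry. Take a ray $u=\text{const}$ that starts in the left vacuum. It crosses all the matter and ends in the right vacuum. Let $z\le1$ be the value of $w$ where it meets $x=0$.

The quantity $\partial_u(\sigma-\sigma_L)$ starts at zero, and $\partial_u(\sigma-\sigma_R)$ ends at zero. At $x=0$ the second exceeds the first by $\mu$. Integrating (27) over the two halves of the ray therefore gives $\int A\,dv\le\mu$.

The bracket in (26) rises from $0$ to $\mu$ along the ray. Similarly, $w_Rw_v-w\,\partial_vw_R$ falls from $\mu$ to $0$, with derivative $-B_+ww_R$. Their sum at $x=0$ is $\mu z$, so $\int B_+ww_*\,dv=\mu z$. Since $w_*+w^*=w_L+w_R$, we have
$$\int A\,dv\le\mu,\qquad \int B_+ww^*\,dv=\mu(2-z). \tag{30}$$
Moreover, by (17) the ratio $w/w_L$ is non-increasing and $w/w_R$ is non-decreasing along the ray. Hence
$$zw_*\le w\le zw^*. \tag{31}$$

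The rest mass crossing the ray is $dm=\frac12e^{\sigma}\big(\int Ne^{-\theta}d\theta\big)dv$. By (6) and the Cauchy–Schwarz inequality, $2\pi G\,dm\le w\sqrt{AB_+}\,dv$. A second application of that inequality, with (30) and (31), gives
$$(2\pi Gm)^2\le\int A\,dv\int B_+w^2dv\le\mu^2z(2-z).$$
Thus $(1-z)^2\le1-m^2/M^2$. The same argument applies to rays starting in the right vacuum. *Everywhere outside the compact domain of dependence of the initial interval $|y|\le r$, we therefore have*
$$\left(1-\sqrt{1-\frac{m^2}{M^2}}\right)w_*\le w\le w_*. \tag{32}$$
In particular, if $M$ is close to $m$, the metric stays uniformly close to (16) for all later time.

Nor can the matter disperse. Inserting the weight $(w^*/w)^{1/2}$ in the same calculation gives, on each such ray,
$$\int\sqrt{\frac{w^*}{w_*}}\;dm\le\sqrt2\,M. \tag{33}$$
The integrand diverges as $|x|\to L$. For $\Lambda=0$ it equals $e^{\mu|x|}$.

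It remains to include cold matter, for either sign of $\Lambda$. Let the initial distribution in $(y,\theta)$ be a compactly supported measure with bounded density in $y$. This includes dust with any bounded density and rapidity profiles. Approximate it by smooth distributions, so that $n_\pm$ stay bounded and converge in $L^1$. The solutions of (11) then converge, and the coordinate changes and constants used above are controlled uniformly.

By the Arzelà–Ascoli theorem, a subsequence of the functions $w$ converges locally uniformly to a locally Lipschitz limit. (For $\Lambda>0$ we extend $w$ by zero beyond $D$, and take the limiting spacetime to be the set $w>0$.) On bounded intervals of $\tau$, the worldlines have uniformly bounded coordinate velocities and accelerations, and $w$ stays away from zero on them. They therefore lie in a compact set of $C^1$ curves, and a further subsequence of the mass distributions on this set converges weakly. The stress-energy converges as a measure to that of the limiting worldlines, and (3) and (4) pass to the limit.

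Each limiting worldline has infinite proper length. The inequalities (17), (25), (28) and (32) are inherited, those involving derivatives almost everywhere. The completeness arguments use only such pointwise bounds. They therefore apply to the null rays of the limit and to its timelike geodesics, understood as unit-speed solutions in the sense of Filippov [14]. *Inhomogeneous dust thus has a global, causally complete weak solution, however many shell crossings occur.*

## 6 Conclusions

We have found the endpoint of collisionless collapse in the R=T theory for arbitrary bounded initial distributions and every $\Lambda$. Smooth data give a smooth spacetime that is future causally complete, and time reversal gives past completeness as well. No density threshold leads to a black hole. The mechanism is the sign in (4): positive energy bends $w$ downward along null rays, whereas a degenerate metric would require $w$ to diverge.

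The matching problem reduces to the linear system (11) and the invariant (12). For $\Lambda\le0$ these give the inequality $M\ge m$ and select the static metric (16), which controls the solution through (32). For the dust of [5,6] we obtained the exterior mass (21) and an exact periodic continuation. The horizon found there depends on the arbitrary constant in (23). The static black holes remain solutions of the theory, but their source lies on a spacelike line, and the matter considered here does not evolve into it.

Some limits should be noted. We have not shown that the weak solutions for general dust are unique, or that every limiting solution agrees with the classical dust solution before the first crossing. The estimate (32) is proved only for $\Lambda\le0$. Bounded support is essential, since homogeneous dust filling the whole line does end in a crunch. Our argument also does not apply to the string-motivated theory treated in [6], whose dilaton couples back to the metric; dilaton gravity of that type is known to form black holes [15]. Whether quantum violations of the energy condition can produce one in the R=T theory remains open.
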